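\documentclass[prl,preprint,amsmath,amssymb]{revtex4}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\done}{\hfill\rule{1ex}{1ex}}

\begin{document}

\title{Optimal monogamy relations of divergence-based entanglement measures for multiqubit systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant, how much entanglement one qubit can share pairwise with $n$ others, for every measure defined by a data-processing divergence between the infidelity and the max-relative entropy. The answer depends only on the values of the measure on two-qubit pure states. For the relative entropy of entanglement it is $\min\{ns,\,s\ln(n/s),\,1\}$, where $s$ is the total entanglement. Each such measure either satisfies a linear monogamy inequality with a coefficient independent of $n$, or allows all partners to hold almost the total entanglement at once. For the sandwiched R\'enyi measures the transition is at order one. In particular, no power of the relative entropy of entanglement or of the robustness is monogamous on three-qubit mixed states. We prove the same for the negativity.
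\end{abstract}

\maketitle

Entanglement between two systems limits the entanglement that either can have with a third. For qubits this limit is expressed by the inequality of Coffman, Kundu and Wootters for the squared concurrence \cite{CKW,OV}. For a general measure $\Q$ one usually looks for an exponent $\beta>0$ such that
\begin{equation}\label{power}
\Q^\beta_{A|B_1\cdots B_n}\geq\sum_{i=1}^n\Q^\beta_{AB_i}
\end{equation}
holds for all states. Jin and Fei \cite{JF} state that every quantum correlation measure has such an exponent, and they tighten (\ref{power}) by residual terms. Their starting point is a result of Salini {\it et al.} \cite{SPSS}, in which, however, the exponent depends on the state. Gour and Guo \cite{GG} state that a continuous measure has an exponent in each fixed dimension if it satisfies the disentangling condition, namely that $\Q_{A|BC}=\Q_{AB}$ implies $\Q_{AC}=0$.

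The known exponents mostly concern pure states or convex roofs. The optimal multiqubit exponent of the entanglement of formation was recently found by Dong {\it et al.} \cite{Dong}. The squared negativity is monogamous on pure states of three qubits \cite{OF,AM} and, as Lyu has shown, of any three parties \cite{Lyu}. Lyu's extension to mixed states replaces the total negativity by its convex roof. Among distance-based measures, Gao, Yan and Gao proved multiqubit monogamy of the Bures and geometric measures \cite{GYG}, which are functions of the fidelity. Lancien {\it et al.} \cite{Lan} excluded dimension-independent relations for the relative entropy of entanglement, using states of growing dimension. These results do not decide how the relative entropy, the robustness or the negativity can be shared in mixed states of qubits.

In this paper we prove a monogamy relation that holds for a whole class of divergence-based measures and all multiqubit states, and we show that for each measure it is optimal up to an absolute constant. We then derive an exact criterion for linear monogamy. When the criterion fails, (\ref{power}) fails for every $\beta$ already for three qubits. Finally we treat the negativity and the disentangling condition. The general existence statements of \cite{JF,GG} turn out to be false, and our relation replaces them for these measures.

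\smallskip

Logarithms are natural, and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. We call a function $D$ of pairs of finite-dimensional states an {\it admissible divergence} if

(D1) $D(\Lambda(\rho)\|\Lambda(\sigma))\leq D(\rho\|\sigma)$ for every channel $\Lambda$;

(D2) $D(\rho\|\sigma)\geq 1-F(\rho,\sigma)$;

(D3) $D(\rho\|\sigma)\leq w$ whenever $\rho\leq(1+w)\sigma$.

\noindent No convexity, additivity or continuity is assumed. The associated measure is
\[
\Q(\rho)=\inf_{\sigma\ \mathrm{separable}}D(\rho\|\sigma).
\]
By (D1) it does not increase under local operations and classical communication (LOCC), and it is invariant under local isometries.

Every data-processing divergence between $-\ln F$ and the max-relative entropy $D_{\max}$ is admissible. This includes the relative entropy, the measured relative entropy, the sandwiched R\'enyi divergences of order $\alpha\in[\frac12,\infty]$ and the Petz divergences of order $\alpha\in[\frac12,2]$ \cite{Tom}. Two further admissible choices are $e^{D_{\max}}-1$, which gives the generalized robustness \cite{St}, and $1-F$, which gives the geometric measure $G$. By (D2), $G\leq\Q$ for every $\Q$ in the class.

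Define the {\it profile} of $\Q$ by
\[
h(p)=\Q(\proj{\phi_p}),\qquad \ket{\phi_p}=\sqrt{1-p}\,\ket{00}+\sqrt p\,\ket{11},\qquad 0\leq p\leq\tfrac12 .
\]
It is nondecreasing by Nielsen's theorem \cite{Ni}, and $h(p)\geq G(\proj{\phi_p})=p$. For a state of qubits $A,B_1,\dots,B_n$ we write $\Q_{A|B}$ for the entanglement across $A|B_1\cdots B_n$. The quantity to be determined is
\[
M_{\Q}(n,s)=\sup\Big\{\sum_{i=1}^n\Q_{AB_i}\ :\ \Q_{A|B}\leq s\Big\},
\]
where the supremum is over all mixed states of $n+1$ qubits. The negativity is $\Ng(\rho)=(\|\rho^{T_A}\|_1-1)/2$ \cite{VW}.

We first collect four estimates. The first follows the approach of Vidal and Tarrach \cite{VT}, and the third uses the spin addition familiar from shareability problems \cite{JV}. The fourth is known \cite{GYG}.

{\bf[Lemma 1]}. Every two-qubit state $\omega$ satisfies
\begin{equation}\label{two}
\Q(\omega)\leq2\Ng(\omega),\qquad \Q(\omega)\leq h(G(\omega)).
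\end{equation}
Every state of $n+1$ qubits satisfies
\begin{equation}\label{sums}
\sum_{i=1}^n\Ng_{AB_i}\leq1,\qquad \sum_{i=1}^nG_{AB_i}\leq G_{A|B}.
\end{equation}

{\sf[Proof]}. If $\omega$ is entangled, $\omega^{T_A}$ has exactly one negative eigenvalue, $-\Ng(\omega)$ \cite{STV}. Write its unit eigenvector in Schmidt form, $\ket\nu=a\ket{e_0f_0}+b\ket{e_1f_1}$, and put
\[
S=(a+b)\big(a\proj{e_0f_0}+b\proj{e_1f_1}\big).
\]
Then $S\geq\proj\nu$ by the Cauchy--Schwarz inequality, $S^{T_A}\geq0$, and $\Tr S\leq2$. So $\omega+\Ng(\omega)S^{T_A}$ is positive and has a positive partial transpose, and is therefore separable \cite{HHH}. Normalizing it and applying (D3) gives the first inequality in (\ref{two}).

Let $\mathcal C$ be the concurrence and $f(z)=(1-\sqrt{1-z})/2$. The measure $G$ is the convex roof of $1-\lambda_{\max}(\rho_A)$, and $G=f(\mathcal C^2)$ for two qubits \cite{WG}. Moreover, $\omega$ is a mixture of pure states that all have concurrence $\mathcal C(\omega)$ \cite{Wo}. It is thus obtained from $\ket{\phi_p}$ with $p=G(\omega)$ by random local unitaries. This gives the second inequality in (\ref{two}).

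For each entangled pair $AB_i$, write the negative eigenvector as $\ket{\nu_i}=(I\otimes K_i)(\ket{00}+\ket{11})$, so that $\|K_i\|\leq1$. For separable pairs put $K_i=0$. If $V_i$ is the swap of $A$ and $B_i$, then $(\proj{\nu_i})^{T_A}=K_iV_iK_i^\dagger$, and hence
\[
-\Ng_{AB_i}=\Tr(V_iK_i^\dagger\rho K_i).
\]
Let each $B_i$ apply a two-outcome instrument whose successful Kraus operator is $K_i^\dagger$, and let $T$ be the set of successful parties. Then $-\sum_i\Ng_{AB_i}$ is the average over outcomes of the expectation of
\[
\sum_{i\in T}V_i=\tfrac12|T|+2\,\mathbf s_A\cdot\mathbf J_T,
\]
where $\mathbf J_T$ is the total spin of $T$. In the sector where $T$ has spin $j\leq|T|/2$, this operator is at least $|T|/2-(j+1)\geq-1$. This proves the first inequality in (\ref{sums}).

For a pure state, $\sum_i\mathcal C^2_{AB_i}\leq4\det\rho_A$ \cite{OV}. The function $f$ is increasing and convex with $f(0)=0$, so $\sum_iG_{AB_i}\leq f(4\det\rho_A)=G_{A|B}$. For a mixed state, average this over an optimal decomposition for $G_{A|B}$ and use the convexity of $G_{AB_i}$. \done

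The first inequality in (\ref{two}) gives $h(p)\leq2\sqrt{p(1-p)}$. In particular $h(p)\leq1$ and $h(p)^2\leq4p$. For $0<s\leq\frac12$ define
\begin{equation}\label{mu}
\mu(n,s)=\max_{m\in\{1,\dots,n\}}\min\{ms,\ m\,h(s/m),\ 1\}.
\end{equation}
If $h$ is concave, the maximum is attained at $m=n$.

{\bf[Theorem 1]}. Let $D$ be admissible and $0<s\leq\frac12$. Every state of $n+1$ qubits with $\Q_{A|B}\leq s$ satisfies
\begin{equation}\label{th1}
\sum_{i=1}^n\Q_{AB_i}\leq3\mu(n,s).
\end{equation}
If $h$ is concave, it also satisfies
\begin{equation}\label{th1c}
\sum_{i=1}^n\Q_{AB_i}\leq\min\{ns,\ n\,h(s/n),\ 2\}.
\end{equation}
Without any restriction on $\Q_{A|B}$, the sum is at most $2$.

{\sf[Proof]}. Put $g_i=G_{AB_i}$. Lemma 1, (D2) and monotonicity under the partial trace give
\begin{equation}\label{basic}
\Q_{AB_i}\leq\min\{s,h(g_i)\},\qquad\sum_ig_i\leq\Q_{A|B}\leq s,\qquad\sum_i\Q_{AB_i}\leq2 .
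\end{equation}
The last of these does not involve $s$. For concave $h$, Jensen's inequality gives (\ref{th1c}).

In general let $\mu'=\max_{m\leq n}m\min\{s,h(s/m)\}$, so that $\mu=\min\{\mu',1\}$. If $g_i\leq s/n$, then $\Q_{AB_i}\leq\mu'/n$. Otherwise $m=\lfloor s/g_i\rfloor$ lies between $1$ and $n$ and satisfies $s/(2m)\leq g_i\leq s/m$. In that case $\Q_{AB_i}\leq\mu'/m\leq2\mu'g_i/s$. Summing over $i$ gives at most $3\mu'$, and $\min\{3\mu',2\}\leq3\mu$. \done

To show that Theorem 1 is optimal we use one family of states, the same for all measures. It is obtained by deleting an eigenvector from a separable state. Starting from a separable state in order to control the relative entropy of entanglement is an idea used in \cite{MI,FG}. Here the deletion is chosen so that every partner detects it.

For $0<x,y\leq\frac12$ and $k\geq1$ put
\begin{align*}
\ket{a_\theta}&=\sqrt{1-x}\,\ket0+\sqrt x\,e^{i\theta}\ket1,\qquad
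\ket{b_\theta}=\sqrt{1-y}\,\ket0+\sqrt y\,e^{-i\theta}\ket1,\\
\sigma&=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\proj{a_\theta}\otimes\big(\proj{b_\theta}\big)^{\otimes k}.
\end{align*}
The average removes all coherence between basis vectors $\ket{j_0j_1\cdots j_k}$ with different values of $j_0-j_1-\cdots-j_k$. Only $\ket e=\ket{10\cdots0}$ has the value $1$. Hence $\ket e$ is an eigenvector of $\sigma$ with eigenvalue $w=x(1-y)^k$, and
\begin{equation}\label{family}
\rho_{x,y,k}=\frac{\sigma-w\proj e}{1-w}
\end{equation}
is a state. Since $\sigma$ is separable, (D3) gives
\begin{equation}\label{total}
\Q_{A|B}(\rho_{x,y,k})\leq\frac w{1-w}\leq\frac x{1-x}.
\end{equation}
All $k$ marginals on the pairs $AB_i$ are equal to
\begin{equation}\label{marg}
\omega=Z\proj\varphi+u\proj{01}+rv\proj{10},\qquad\ket\varphi=\cos t\,\ket{00}+\sin t\,\ket{11},
\end{equation}
where $0<t\leq\pi/4$ and
\begin{gather*}
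u=\frac{(1-x)y}{1-w},\qquad v=\frac{x(1-y)}{1-w},\qquad r=1-(1-y)^{k-1},\\
Z=\frac{(1-x)(1-y)+xy}{1-w},\qquad\tan^2t=\frac{xy}{(1-x)(1-y)} .
\end{gather*}
Note that $Z\sin t\cos t=\sqrt{uv}$.

A separable state near $\omega$ must either raise one of the populations of $\ket{01}$ and $\ket{10}$, or lose coherence between $\ket{00}$ and $\ket{11}$. The next lemma shows that, for every admissible divergence, the second option costs as much as disentangling a pure state.

{\bf[Lemma 2]}. Let $\Delta>0$, and suppose that
\begin{equation}\label{b}
b=\cos2t\,\Big[\sqrt{uv}-(\sqrt u+\sqrt\Delta)(\sqrt{rv}+\sqrt\Delta)\Big]-\sqrt\Delta\,\sin2t
\end{equation}
is positive. Then $\Q(\omega)\geq\min\{\Delta,\,h(b^2)\}$.

{\sf[Proof]}. Let $\tau$ be separable with $D(\omega\|\tau)<\Delta$. We must show that $D(\omega\|\tau)\geq h(b^2)$.

By (D2), $1-F(\omega,\tau)<\Delta$. For a projector $P$ write $\Tr P\omega=\sin^2\theta_1$ and $\Tr P\tau=\sin^2\theta_2$, with angles in $[0,\pi/2]$. Monotonicity of the fidelity gives
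\[
|\sin\theta_1-\sin\theta_2|\leq\sin|\theta_1-\theta_2|\leq\sqrt\Delta .
\]
Also $\|\omega-\tau\|_1\leq2\sqrt{1-F}\leq2\sqrt\Delta$. The diagonal entries of $\tau$ therefore obey
\[
\sqrt{\tau_{01}}\leq\sqrt u+\sqrt\Delta,\qquad\sqrt{\tau_{10}}\leq\sqrt{rv}+\sqrt\Delta,\qquad\tau_{00}-\tau_{11}\geq Z\cos2t-2\sqrt\Delta .
\]
Since $\tau^{T_A}\geq0$, we have $|\bra{00}\tau\ket{11}|\leq\sqrt{\tau_{01}\tau_{10}}$. With $\ket{\varphi^\perp}=\sin t\,\ket{00}-\cos t\,\ket{11}$, it follows that
\begin{equation}\label{off}
\mathrm{Re}\,\bra{\varphi^\perp}\tau\ket\varphi=\sin t\cos t\,(\tau_{00}-\tau_{11})-\cos2t\ \mathrm{Re}\,\bra{00}\tau\ket{11}\geq b .
\end{equation}

Let $\Pi$ project onto the span of $\ket{00}$ and $\ket{11}$, and consider the channel
\[
\Lambda(X)=\Pi X\Pi+\Tr[(I-\Pi)X]\,\proj\varphi .
\]
It maps $\omega$ to $\proj\varphi$ and leaves the matrix element in (\ref{off}) unchanged. Diagonalize
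\[
\Lambda(\tau)=q\proj\chi+(1-q)\proj{\chi^\perp}
\]
in the range of $\Pi$, labelling the vectors so that $p=|\langle\chi^\perp|\varphi\rangle|^2\leq\frac12$. Then
\[
b\leq|\bra{\varphi^\perp}\Lambda(\tau)\ket\varphi|=|2q-1|\sqrt{p(1-p)}\leq\sqrt p .
\]
A unitary that takes $\ket\chi,\ket{\chi^\perp}$ to $\ket{00},\ket{11}$, with suitable phases, maps $\ket\varphi$ to $\ket{\phi_p}$ and $\Lambda(\tau)$ to a separable state. Neither this unitary nor $\Lambda$ needs to be local, because (D1) holds for all channels. Hence $D(\omega\|\tau)\geq h(p)\geq h(b^2)$. \done

{\bf[Theorem 2]}. There is an absolute constant $c>0$ such that, for every admissible $D$, every $n\geq1$ and every $0<s\leq\frac12$,
\begin{equation}\label{th2}
c\,\mu(n,s)\leq M_{\Q}(n,s)\leq3\mu(n,s).
\end{equation}
One may take $c=1200^{-2}$.

{\sf[Proof]}. The upper bound is Theorem 1. For the lower bound take $\rho_{x,y,k}$ with $k\leq n$, $x=s/2$ and $y=1/(100k)$, and put the other $n-k$ qubits in the state $\ket0$. By (\ref{total}), $\Q_{A|B}\leq s$.

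Since $x\leq\frac14$ and $ky=0.01$, we have
\[
r\leq0.01,\qquad\cos2t\geq0.99,\qquad Z\geq0.7425,\qquad0.75\,y\leq u\leq y,\qquad v\geq0.99\,x .
\]
Choose $\Delta=\min\{u,v\}/16$, so that $\Delta\geq\min\{x,y\}/22$ and $\sqrt\Delta\leq0.025$. Using $\sin2t=2\sqrt{uv}/Z\leq2.7\sqrt{uv}$, we obtain
\[
b\geq\big[0.99\,(1-1.25\times0.35)-0.025\times2.7\big]\sqrt{uv}\geq0.48\sqrt{uv}.
\]
Thus $b^2\geq xy/6$, and Lemma 2 gives
\begin{equation}\label{each}
\Q_{AB_i}\geq\min\Big\{\frac s{44},\ \frac1{2200\,k},\ h\Big(\frac s{1200\,k}\Big)\Big\},\qquad i=1,\dots,k .
\end{equation}

Let $m$ attain the maximum in (\ref{mu}). If $m\geq1200$, take $k=\lfloor m/1200\rfloor\geq m/2400$. Summing (\ref{each}) gives
\[
\sum_i\Q_{AB_i}\geq\min\Big\{\frac{ms}{105600},\ \frac1{2200},\ \frac{m\,h(s/m)}{2400}\Big\}\geq c\,\mu(n,s).
\]
If $m<1200$, take $k=1$. Since $h(p)\geq p$, (\ref{each}) gives $\Q_{AB_1}\geq s/1200\geq c\,ms\geq c\,\mu(n,s)$. \done

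{\it Example 1}. For the relative entropy of entanglement $E_R$, the profile is the binary entropy \cite{VP}. It is concave and lies between $p\ln(1/p)$ and $p\ln(e/p)$. Hence every multiqubit state with $E_R(A|B)=s\leq\frac12$ satisfies
\[
\sum_{i=1}^nE_R(AB_i)\leq s\ln\frac{en}s ,
\]
and
\begin{equation}\label{ER}
M_{E_R}(n,s)\asymp\min\{ns,\ s\ln(n/s),\ 1\},
\end{equation}
where $\asymp$ denotes equality up to constant factors. For the generalized robustness $R$ the profile is $2\sqrt{p(1-p)}$ \cite{St}. Since $\sqrt{ns}\geq\min\{ns,1\}$, we get
\[
M_R(n,s)\asymp\min\{ns,\,1\}.
\]
So the number of partners that can each hold a fixed fraction of the total is of order $\ln(1/s)$ for $E_R$ and $1/s$ for $R$.

We next ask when there is a relation of the usual, scale-invariant kind. This is decided by the single number
\[
\kappa=\sup_{0<p\leq1/2}\frac{h(p)}p .
\]

{\bf[Theorem 3]}. Let $D$ be admissible.

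(i) If $\kappa<\infty$, then every state of any number of qubits satisfies
\begin{equation}\label{linear}
\sum_{i=1}^n\Q_{AB_i}\leq\kappa\,\Q_{A|B}.
\end{equation}
The coefficient cannot be replaced by a number smaller than $c\kappa/8$.

(ii) If $\kappa=\infty$, then for every $n$ and every $0<\eta<1$ there is a state of $n+1$ qubits with
\begin{equation}\label{full}
\Q_{AB_i}\geq(1-\eta)\,\Q_{A|B}>0\qquad\text{for all }i=1,\dots,n .
\end{equation}
In particular, for $n\geq2$ there is no $\beta>0$ for which (\ref{power}) holds on all states.

{\sf[Proof]}. (i) By Lemma 1, $\sum_i\Q_{AB_i}\leq\kappa\sum_iG_{AB_i}\leq\kappa\,G_{A|B}\leq\kappa\,\Q_{A|B}$.

For optimality fix $p$, and put $m=\max\{1,\lfloor h(p)/(4p)\rfloor\}$ and $s=mp$. Then $m\geq h(p)/(8p)$ and $s\leq\max\{p,h(p)/4\}\leq\frac12$. The bounds $h(p)\leq1$ and $h(p)^2\leq4p$ give $1/s\geq h(p)/p$. Therefore
\[
\frac{\mu(m,s)}s\geq\min\Big\{m,\ \frac{h(p)}p,\ \frac1s\Big\}\geq\frac{h(p)}{8p}.
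\]
Now apply Theorem 2 and take the supremum over $p$.

(ii) Take $k=n$. The number $\lambda_0=\sqrt{1-y}\,(1-\sqrt r)$ tends to $1$ as $y\to0$. Fix $y$ and $\lambda$ with $\sqrt{1-\eta}<\lambda<\lambda_0$, and set $\Delta=\lambda^2x$. As $x\to0$ we have $u\to y$, $v/x\to1-y$ and $t=O(\sqrt x)$. Hence (\ref{b}) gives
\[
\frac b{\sqrt x}\longrightarrow\sqrt y\,(\lambda_0-\lambda)>0 .
\]
Since $h\leq1$ and $\kappa=\infty$, there are $p_j\to0$ with $h(p_j)/p_j\to\infty$. Since $b$ is continuous in $x$, for large $j$ there are $x_j\to0$ at which $b^2=p_j$. Along this sequence $h(b^2)/x_j\to\infty$. For large $j$, Lemma 2 therefore gives $\Q_{AB_i}\geq\lambda^2x_j$. Together with (\ref{total}),
\[
\Q_{AB_i}\geq\lambda^2(1-x_j)\,\Q_{A|B},
\]
which proves (\ref{full}) for large $j$. Finally, (\ref{power}) would imply $n(1-\eta)^\beta\leq1$ for all $\eta$, which is impossible. \done

Qubits embed in larger systems, so part (ii) holds for all local dimensions.

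{\bf[Corollary 1]}. Let $E_\alpha$ be the measure defined by the sandwiched R\'enyi divergence of order $\alpha$, with $E_1=E_R$.

For $\frac12\leq\alpha<1$, all multiqubit states satisfy
\[
\sum_iE_\alpha(AB_i)\leq\frac{2\alpha\ln2}{1-\alpha}\,E_\alpha(A|B),
\]
and the coefficient is optimal up to an absolute factor.

For $1\leq\alpha\leq\infty$, (\ref{full}) holds and no power of $E_\alpha$ is monogamous on three qubits. The same is true of every admissible measure that is at least $E_R$. For $\alpha>1$ and $\gamma=\alpha/(2\alpha-1)$,
\[
M_{E_\alpha}(n,s)\asymp\min\{ns,\ n^{1-\gamma}s^\gamma,\ 1\},
\]
with constants that depend only on $\alpha$.

{\sf[Proof]}. The profile of $E_\alpha$ is the R\'enyi entropy of order $\gamma$ \cite{ZHC},
\[
h(p)=\frac{\ln[p^\gamma+(1-p)^\gamma]}{1-\gamma},
\]
with limits understood at $\alpha=\frac12,1,\infty$. For $\alpha<1$ we have $\gamma>1$ and $\gamma/(\gamma-1)=\alpha/(1-\alpha)$. Then
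\[
h(p)\leq-\frac\alpha{1-\alpha}\ln(1-p)\leq\frac{2\alpha\ln2}{1-\alpha}\,p,\qquad\lim_{p\to0}\frac{h(p)}p=\frac\alpha{1-\alpha}.
\]
For $\alpha\geq1$, and for any measure at least $E_R$, we have $h(p)\geq p\ln(1/p)$, so $\kappa=\infty$. For $\alpha>1$ the profile is concave and $h(p)\asymp p^\gamma$. The claims follow from Theorems 2 and 3. \done

{\it Example 2}. The measured relative entropy of entanglement $E_M$ behaves differently from $E_R$. Put $\tau=(1-p)\proj{00}+p\proj{11}$. Then
\[
\proj{\phi_p}-\tau=\tfrac12(L\tau+\tau L),\qquad L=2\sqrt{p(1-p)}\,\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big).
\]
As in \cite{BC}, the Cauchy--Schwarz inequality gives, for every measurement operator $P\geq0$,
\[
[\Tr P(\proj{\phi_p}-\tau)]^2\leq\Tr(P\tau)\,\Tr(PL\tau L).
\]
So the $\chi^2$ divergence of the outcome distributions is at most $\Tr\,\tau L^2\leq4p$, and so is their relative entropy. Thus $\kappa\leq4$, and all multiqubit states satisfy
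\[
\sum_iE_M(AB_i)\leq4E_M(A|B).
\]

The negativity is not defined by an admissible divergence, but the same states determine its behavior.

{\bf[Theorem 4]}. For all $n\geq1$ and $0<s\leq\frac12$,
\begin{equation}\label{neg}
\frac1{4e}\min\{ns,1\}\leq M_{\Ng}(n,s)\leq\min\{ns,1\}.
\end{equation}
Moreover, the state $\rho_{x,1/2,n}$ satisfies $\Ng_{AB_i}\geq(1-x)\,\Ng_{A|B}>0$ for all $i$. Hence no power of the negativity is monogamous on three-qubit mixed states.

{\sf[Proof]}. The upper bound follows from (\ref{sums}) and monotonicity.

For the state (\ref{family}) put $w'=w/(1-w)=(1-r)v$. Its partial transpose is at least $-w'\proj e$, so $\Ng(\omega)\leq\Ng_{A|B}\leq w'$. The negative eigenvalue of $\omega^{T_A}$ comes from the block
\[
\begin{pmatrix}u&\sqrt{uv}\\ \sqrt{uv}&rv\end{pmatrix}.
\]
Its characteristic equation gives $\Ng(\omega)\,[\Ng(\omega)+u+rv]=uw'$. Since $\Ng(\omega)+rv\leq v$, we obtain
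\begin{equation}\label{ratio}
\Ng_{AB_i}\geq\frac u{u+v}\,w'\geq\frac u{u+v}\,\Ng_{A|B}.
\end{equation}
For $y=\frac12$ the factor $u/(u+v)$ equals $1-x$.

For the lower bound in (\ref{neg}), take $k=n$, $y=1/(n+1)$ and $x=\min\{s/2,y\}$. Then $u\geq v$ and $x/e\leq w'\leq s$. So $\Ng_{A|B}\leq s$, and $\sum_i\Ng_{AB_i}\geq nx/(2e)\geq\min\{ns,1\}/(4e)$. \done

For instance, $\rho_{1/4,1/2,2}$ has $\Ng_{AB_1}^2+\Ng_{AB_2}^2\geq\frac98\Ng_{A|B}^2$. The convex roof in the mixed-state inequality of \cite{Lyu} therefore cannot be removed. For the negativity, even an exponent chosen separately for each state need not exist.

{\it Example 3}. In the basis $\ket{000},\ket{001},\dots,\ket{111}$ of three qubits $ABC$, let
\begin{align*}
148\,\rho={}&\mathrm{diag}(1,6,0,1,15,4,116,5)\\
&+\big(10\ket{000}\bra{110}+4\ket{011}\bra{110}+8\ket{100}\bra{111}+2\ket{001}\bra{111}+\mathrm{h.c.}\big).
\end{align*}
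This is a state, because the Schur complements of its two $3\times3$ blocks are $116-100-16=0$ and $5-\frac{64}{15}-\frac46>0$. Apart from nonnegative diagonal entries, $148\,\rho^{T_A}$ consists of the blocks
\[
\begin{pmatrix}0&10&4\\10&15&8\\4&8&5\end{pmatrix}\ \text{on }\{010,100,111\},\qquad
\begin{pmatrix}1&2\\2&4\end{pmatrix}\ \text{on }\{011,101\}.
\]
The second is positive semidefinite. The first has the eigenvector $(2,-1,0)$ with eigenvalue $-5$, and its other two eigenvalues have sum $25$ and product $20$. The only nondiagonal blocks of $148\,\rho_{AB}^{T_A}$ and $148\,\rho_{AC}^{T_A}$ are, respectively,
\[
\begin{pmatrix}1&12\\12&19\end{pmatrix},\qquad\begin{pmatrix}1&4\\4&9\end{pmatrix}.
\]
Therefore
\[
\Ng_{A|BC}=\Ng_{AB}=\frac5{148},\qquad\Ng_{AC}=\frac{4\sqrt2-5}{148}>0,
\]
and the negativity violates the disentangling condition.

For the relative entropy of entanglement, the lack of an exponent is not caused by such a violation.

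{\bf[Theorem 5]}. If a $2\otimes2\otimes d$ state $\rho_{ABC}$ satisfies $E_R(A|BC)=E_R(AB)$, then $\rho_{AC}$ is separable.

{\sf[Proof]}. We may assume $E_R(AB)>0$, since otherwise $\rho$ is separable across $A|BC$. Let $\sigma$ be a closest state to $\rho$ among those separable across $A|BC$. By hypothesis, tracing out $C$ preserves the relative entropy of $\rho$ and $\sigma$, and $\sigma_{AB}$ is a closest separable state to $\rho_{AB}$.

We use the structure of equality in data processing \cite{Petz,HJPW}. By Petz's theorem, one channel from $AB$ to $ABC$ recovers both states from their marginals. Followed by $\Tr_C$, it fixes both marginals, so the Koashi--Imoto theorem applies to it. This gives a decomposition $\mathrm{supp}\,\sigma_{AB}=\bigoplus_jL_j\otimes R_j$ with
\begin{equation}\label{KI}
\rho=\bigoplus_j\rho_j\otimes\xi_j,\qquad\sigma=\bigoplus_j\sigma_j\otimes\xi_j .
\end{equation}
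Here $\rho_j\geq0$ and $\sigma_j>0$ act on $L_j$, and $\xi_j$ is a state on $R_jC$. Define
\[
Y=\int_0^\infty(\sigma_{AB}+z)^{-1}\rho_{AB}\,(\sigma_{AB}+z)^{-1}dz,\qquad W=I-Y .
\]
The operator $Y$ is the derivative of the logarithm at $\sigma_{AB}$ in the direction $\rho_{AB}$. By (\ref{KI}) it has the form $\bigoplus_jY_j\otimes I_{R_j}$, with $Y_j=\rho_j/\sigma_j$ when $\dim L_j=1$.

We have $\Tr W\sigma_{AB}=0$, and optimality gives $\Tr W\tau\geq0$ for all separable $\tau$ \cite{FG}. This remains true for singular $\sigma_{AB}$. Indeed, the relative entropy is convex and nondecreasing along $(1-\epsilon)\sigma_{AB}+\epsilon\tau$. Its derivative shows that the corresponding operator $Y_\epsilon$ obeys $\Tr Y_\epsilon\tau\leq1$, and Fatou's lemma allows the limit $\epsilon\to0$.

For a unit vector $\ket\zeta$ of $C$, the operator $\sigma^\zeta=\bra\zeta\sigma\ket\zeta$ is separable. The nonnegative numbers $\Tr W\sigma^\zeta$ sum to zero over any orthonormal basis, so they all vanish. For every operator $K$ on $A$, the function
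\[
\epsilon\mapsto\Tr[W(I+\epsilon K)\sigma^\zeta(I+\epsilon K)^\dagger]
\]
is therefore minimal at $\epsilon=0$. Differentiating, for both $K$ and $iK$, gives $\Tr(K\sigma^\zeta W)=0$. Since $K$ and $\zeta$ are arbitrary,
\begin{equation}\label{stat}
\Tr_B(\sigma W)=0 .
\end{equation}

If every $R_j$ is one-dimensional, (\ref{KI}) shows that $\rho$ is separable across $AB|C$, and we are done. If every $L_j$ is one-dimensional, then $\sigma Y=\rho$. In that case (\ref{stat}) gives $\rho_{AC}=\sigma_{AC}$, which is separable.

In the remaining case some $L_j$ and some $R_l$ have dimension at least two. Then $\sigma_{AB}$ has full rank. The list of pairs $(\dim L_j,\dim R_j)$ is either $(2,2)$ alone or $(2,1),(1,2)$. Also $W\neq0$, because $\rho_{AB}\neq\sigma_{AB}$.

Two-qubit witnesses are decomposable \cite{HHH}, so $W=P+P'^{\,T_A}$ with $P,P'\geq0$. From $\Tr W\sigma_{AB}=0$ we get $P=0$, and $P'$ is supported in the kernel of $\sigma_{AB}^{T_A}$. This kernel contains no product vector, since $\sigma_{AB}>0$. Every two-dimensional subspace of two qubits contains a product vector, so the kernel is spanned by one entangled vector. If its Schmidt coefficients are $a_0,a_1>0$, the eigenvalues of $W$ are a positive multiple of $a_0^2,\,a_1^2,\,a_0a_1,\,-a_0a_1$. Thus $W$ is invertible and has a simple eigenvalue, which excludes the single block $(2,2)$.

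For the blocks $(2,1),(1,2)$, the state $\xi_1$ lives on $C$ alone, and $W$ acts on the second block as a nonzero scalar. Equation (\ref{stat}) then shows that $\Tr_B\xi_2=X_A\otimes\xi_1$ for some operator $X_A$. Hence $\rho_{AC}=(\Tr_B\rho_1+\rho_2X_A)\otimes\xi_1$ is a product state. \done

{\bf[Corollary 2]}. A continuous entanglement measure that satisfies the disentangling condition need not have a monogamy exponent, even on three qubits.

{\sf[Proof]}. The measure $E_R$ is continuous \cite{DH}. On three qubits it satisfies the condition by Theorem 5, and it has no exponent by Corollary 1.

There is also an example that satisfies the condition in all finite dimensions. Let $\mathcal T$ be the convex roof of $2(1-\Tr\rho_A^2)$. It is continuous and faithful, and it satisfies the condition because this function is strictly concave \cite{GG2}. Since $\Ng$ and $\mathcal T$ are both monotone under the partial trace, $\Ng+\mathcal T$ satisfies the condition as well. On $\rho_{x,y,2}$ we have
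\[
\mathcal T_{A|B}\leq4\bra1\rho_A\ket1\leq\frac{8xy}{1-w}=\frac{8y}{(1-y)^2}\,w' .
\]
Let $x\to0$ and then $y\to0$. By (\ref{ratio}) and $\Ng_{A|B}\leq w'$, the ratio of each pairwise value of $\Ng+\mathcal T$ to its total value tends to $1$. \done

The argument in \cite{GG} maximizes a state-dependent exponent over the compact set of all states. That exponent is undefined where the total entanglement vanishes, and along the states (\ref{family}) it diverges as they approach the separable set.

\smallskip

We have found the optimal monogamy relation, up to an absolute constant, for every admissible measure on multiqubit mixed states. It is fixed by the two-qubit pure-state profile $h$. A linear relation with a coefficient independent of the number of parties exists exactly when $h(p)=O(p)$. Otherwise all partners can hold almost the total entanglement, and no power is monogamous. The relative entropy of entanglement and the robustness are of the second kind, and the negativity behaves like the robustness.

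The impossibility results hold in all local dimensions, whereas the upper bounds are proved here only for qubits. We have not optimized the constant $c$. It remains open whether the R\'enyi measures with $\frac12<\alpha<1$ also satisfy (\ref{power}) for some exponent, and whether Theorem 5 extends to larger systems $A$ and $B$.

\end{document}
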